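\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\weak}{\rightharpoonup}

\title[Large solutions of the Kerr--Debye system]{Global existence of large solutions to the multidimensional Kerr--Debye model of nonlinear optics}
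\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kerr--Debye model describes light in a medium whose permittivity responds to the intensity with a finite delay. It is a quasilinear hyperbolic system without viscosity, consisting of Maxwell's equations and a relaxation equation for the susceptibility. To our knowledge, global solutions for large data were known only in one space dimension. Our first result is the existence of global weak solutions in three dimensions for all data of finite energy, on an arbitrary domain and with bounded measurable material coefficients. The proof transfers a compactness mechanism from ferrofluid dynamics, where the field is static, to the full Maxwell equations. Our second result concerns smooth solutions in a homogeneous medium. We show that they can break down only if the electric field becomes unbounded, and that in two dimensions this never happens, whatever the size and polarization of the data. Finally, we prove weak--strong uniqueness and the convergence of weak solutions to regular solutions of the Kerr model as the relaxation time vanishes.
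\end{abstract}

\maketitle

\section{Introduction}

An intense light beam changes the refractive index of the medium that it crosses. This is the optical Kerr effect, which is responsible for self-focusing and self-phase modulation of laser pulses. In many materials the change is not instantaneous, for instance because molecules need time to align with the field. The simplest description of this delay is a Debye law for the nonlinear susceptibility. Coupled with the full Maxwell equations, it is used to simulate the self-focusing of short pulses beyond the envelope approximation~\cite{ZJ}.

The resulting \emph{Kerr--Debye system} reads
\begin{subequations}\label{eq:KD}
\begin{align}
\partial_t D-\Curl H&=0,\label{eq:ampere}\\
\mu\,\partial_t H+\Curl E&=0,\label{eq:faraday}\\
D&=(\eps+\kappa\chi)E,\label{eq:const}\\
\tau\,\partial_t\chi&=\kappa|E|^2-\chi.\label{eq:debye}
\end{align}
\end{subequations}
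Here $E$ and $H$ are the electric and magnetic fields, $D$ is the electric displacement, $\kappa\chi\ge0$ is the nonlinear susceptibility and $\tau>0$ is the relaxation time. The system is posed on an open set $\Omega\subset\R^3$, possibly $\R^3$ itself, with the perfect conductor condition $E\times\mathbf n=0$ on $\partial\Omega$. About the material we assume only that
\begin{equation}\label{eq:coeff}
\eps,\mu,\kappa\in L^\infty(\Omega),\qquad \eps,\mu\ge c_0>0,\qquad \kappa\ge0 .
\end{equation}
This allows interfaces, such as a nonlinear body surrounded by vacuum. The homogeneous case is $\eps=\mu=\kappa=1$. The quantities $\Div D$ and $\Div(\mu H)$ do not change in time, so the Gauss laws are conditions on the data. Setting $\tau=0$ gives the \emph{Kerr system}
\begin{equation}\label{eq:Kerr}
\partial_t\big((\eps+\kappa^2|E|^2)E\big)-\Curl H=0,\qquad \mu\,\partial_tH+\Curl E=0 .
\end{equation}

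Smooth solutions $U=(E,H,\chi)$ of \eqref{eq:KD} satisfy the energy balance
\begin{equation}\label{eq:balance}
\En(U(t))+\frac\tau2\int_0^t\!\!\int_\Omega|\partial_t\chi|^2\,dx\,ds=\En(U(0)),
\end{equation}
where
\begin{equation}\label{eq:energy}
\En(U)=\int_\Omega\Big(\frac12(\eps+\kappa\chi)|E|^2+\frac\mu2|H|^2+\frac14\chi^2\Big)dx .
\end{equation}
This balance controls no spatial derivative of any unknown. The system is quasilinear, since the speed of light depends on $\chi$, and neither $\chi E$ nor $|E|^2$ is continuous under weak convergence. The purpose of this paper is to show that global solutions with large data nevertheless exist in several dimensions.

We take the compactness mechanism from the work of Lanthaler and Weber~\cite{LW} on two-phase ferrofluids, which builds on Nochetto, Trivisa and Weber~\cite{NTW}. There a magnetization $\mathbf m$ without spatial regularity relaxes towards a multiple of a field $\mathbf h$ satisfying $\Curl\mathbf h=0$ and $\Div(\mathbf m+\mathbf h)=0$. These two constraints give a div--curl identity for weak limits. That identity gives a sign to the coupling term in the $L^2$ balance of $\mathbf m$, so oscillations that are absent initially never appear. We let $(\chi,E,D)$ play the roles of $(\mathbf m,\mathbf h,\mathbf m+\mathbf h)$. Although the source in \eqref{eq:debye} is quadratic, the favorable sign survives.

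The obstacle is that $E$ is not static. Its curl is not controlled by the energy, and the div--curl identity is false for high-frequency light waves. To exclude such waves, we write \eqref{eq:ampere} as
\begin{equation}\label{eq:frozenintro}
(\eps+\kappa\chi)\,\partial_tE+\frac1\tau\big(\kappa^2|E|^2-\kappa\chi\big)E=\Curl H,
\end{equation}
and we freeze $\chi$ while keeping the cubic term. The frozen equation propagates regularity in time. Moreover, the monotonicity of the cubic term compensates for the growth of $\chi$, so that solutions of the frozen equation that start near $(E,H)$ stay near it. Hence $E$ is uniformly close to fields whose curl is bounded in $L^2$, which is enough.

\begin{remark}
We do not prove that weak solutions are unique in general, or that the electric field of a smooth solution stays bounded in three dimensions. Our result on $\tau\to0$ holds as long as the solution of \eqref{eq:Kerr} remains regular.
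\end{remark}

\subsection{Related works}
System \eqref{eq:KD} is a relaxation approximation of \eqref{eq:Kerr} in the sense of~\cite{CLL}. The convergence of smooth solutions as $\tau\to0$, locally in time, was proved by Hanouzet and Huynh~\cite{HH} for the Cauchy problem and by Carbou and Hanouzet~\cite{CH2} for a three-dimensional boundary value problem. Kanso~\cite{Kanso} obtained global smooth solutions in three dimensions for small data.

All characteristic fields of \eqref{eq:KD} are linearly degenerate. In line with a conjecture of Majda~\cite{Majda}, one therefore expects that no shocks form, in contrast to \eqref{eq:Kerr}; see~\cite{CHN,AH}. The works closest to ours confirm this in one dimension. Carbou and Hanouzet~\cite{CH1} showed that bounded smooth solutions can be continued, and Carbou, Hanouzet and Natalini~\cite{CHN} proved global existence of smooth solutions. Both use energy estimates for derivatives, and our estimates for time derivatives are of the same kind. Such estimates go back to Lions and Strauss~\cite{LS} for waves with monotone damping, and they also appear in Krej\v c\'i's theory of waves with hysteresis~\cite{Krejci}. We are not aware of an earlier global existence result for \eqref{eq:KD} with large data, weak or smooth, in more than one dimension.

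Global finite-energy solutions are known for \emph{semilinear} couplings of Maxwell's equations with ordinary differential equations. See Joly, M\'etivier and Rauch~\cite{JMR} and Dumas and Sueur~\cite{DS}, who also use compensated compactness. In those systems the wave speed does not depend on the solution. Among our other tools, the div--curl lemma is due to Murat and Tartar~\cite{Murat,Tartar}, the commutator argument for the energy equality follows DiPerna and Lions~\cite{DL}, and the relative energy method for relaxation limits follows Tzavaras~\cite{Tz}. The use of a logarithmic Sobolev inequality in the plane goes back to Brezis and Gallou\"et~\cite{BG}.

\subsection{Outline of this article}
Section~\ref{sec:main} contains the definition of weak solutions, the main theorems and some preliminary identities. Weak solutions are constructed in Section~\ref{sec:existence}. Section~\ref{sec:smooth} treats smooth solutions and Section~\ref{sec:relax} the limit $\tau\to0$. The appendix collects the results from real analysis that we use.

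\section{Main results}\label{sec:main}

\subsection{Notation and definition of global weak solutions}
We write $(f,g)=\int_\Omega f\cdot g\,dx$, $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$, $\norm{\cdot}=\norm{\cdot}_2$ and $Q_T=(0,T)\times\Omega$. Integrals without a domain are taken over space. Let $H_0(\Curl)$ be the closure of $C_c^\infty(\Omega;\R^3)$ in the norm $\norm v+\norm{\Curl v}$. The spaces
\[
\Y=\{v\in L^2(\Omega;\R^3):\ \sqrt\kappa\,v\in L^4\},\qquad \X=\Y\cap H_0(\Curl),
\]
with norms $\norm v_\Y=\norm v+\norm{\sqrt\kappa v}_4$ and $\norm v_\X=\norm v_\Y+\norm{\Curl v}$, are reflexive.

A triple $U=(E,H,\chi)$ has \emph{finite energy} if $\chi\ge0$ and $\En(U)<\infty$. We always write
\[
a=\eps+\kappa\chi,\qquad D=aE,
\]
with the same indices as $U$.

\begin{definition}\label{def:weak}
Let $U_0=(E_0,H_0,\chi_0)$ have finite energy. We call $U=(E,H,\chi)$ a global weak solution of \eqref{eq:KD} with data $U_0$ if the following hold.
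\begin{enumerate}[label=(\roman*)]
\item \textbf{Regularity.} $U\in C([0,\infty);L^2(\Omega))$, $U(0)=U_0$ and $\chi\ge0$. For every $T>0$, $\partial_t\chi\in L^2(Q_T)$ and $\sqrt\kappa E\in L^4(Q_T)$.
\item \textbf{Relaxation equation.} Equation \eqref{eq:debye} holds almost everywhere.
\item \textbf{Maxwell's equations.} For every $t\ge0$ we have $\int_0^tE\,ds\in H_0(\Curl)$ and
\begin{align}
(D(t)-D_0,v)&=\int_0^t(H,\Curl v)\,ds\qquad\text{for all }v\in\X,\label{eq:weakA}\\
\mu\,(H(t)-H_0)&=-\Curl\int_0^tE\,ds.\label{eq:weakF}
\end{align}
\item \textbf{Energy inequality.} For every $t\ge0$,
\begin{equation}\label{eq:enineq}
\En(U(t))+\frac\tau2\int_0^t\norm{\partial_t\chi}^2ds\le\En(U_0).
\end{equation}
\end{enumerate}
\end{definition}

In particular, \eqref{eq:KD} holds in the sense of distributions, without any defect measure.

\subsection{Main theorems}

\begin{theorem}\label{thm:existence}
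Let $\Omega\subset\R^3$ be open, let $\tau>0$, and assume \eqref{eq:coeff}. For every $U_0$ of finite energy, \eqref{eq:KD} has a global weak solution with data $U_0$.

If in addition $E_0\in H_0(\Curl)\cap L^6(\Omega)$ and $\Curl H_0\in L^2(\Omega)$, the solution can be chosen such that
\begin{equation}\label{eq:noshock}
\partial_tE,\ \partial_tH,\ \partial_t\chi,\ \Curl E\in L^\infty(0,T;L^2(\Omega))\qquad\text{for all }T>0.
\end{equation}
\end{theorem}

Property \eqref{eq:noshock} excludes jumps across moving surfaces. Proposition~\ref{prop:equality} below shows that weak solutions lose no energy to shocks even when the data are rough.

\subsubsection{Smooth solutions}
Let $\eps=\mu=\kappa=1$ and consider \eqref{eq:KD} on $\R^d$, $d\in\{2,3\}$. For $d=2$ the fields keep all three components and do not depend on $x_3$. Assume that
\begin{equation}\label{eq:smoothdata}
U_0\in\bigcap_{s\ge0}H^s(\R^d),\qquad\chi_0\ge0,\qquad\Div D_0=\Div H_0=0.
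\end{equation}
Written with \eqref{eq:frozenintro}, the system is symmetric hyperbolic for $\chi>-1$, and $\chi\ge0$ is preserved. By the classical theory (\cite[Chapter 2]{Majda}, \cite[Chapter 10]{BS}), there are a maximal time $T^*\in(0,\infty]$ and a unique solution $U\in C^\infty([0,T^*);H^s)$, for all $s$. If $T^*<\infty$, then $U\notin W^{1,\infty}((0,T^*)\times\R^d)$.

\begin{theorem}\label{thm:smooth}
Let $\eps=\mu=\kappa=1$ and $\tau>0$, and assume \eqref{eq:smoothdata}.
\begin{enumerate}[label=(\alph*)]
\item If $d\in\{2,3\}$ and $T^*<\infty$, then $\sup_{t<T^*}\norm{E(t)}_\infty=\infty$.
\item If $d=2$, then $T^*=\infty$.
\end{enumerate}
\end{theorem}

\subsubsection{Limit of zero relaxation time}
We return to the setting of Theorem~\ref{thm:existence}. We call $\bar U=(\bar E,\bar H,\bar\chi)$ a \emph{regular field} on $[0,T]$ if it satisfies \eqref{eq:ampere}--\eqref{eq:const}, $\bar\chi\ge0$, $\bar E(t)\in H_0(\Curl)$ for all $t$, and
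\[
\bar U,\ \partial_t\bar U\in L^\infty(0,T;L^2(\Omega)),\qquad \bar E,\ \bar\chi,\ \partial_t\bar E,\ \partial_t\bar\chi\in L^\infty(Q_T).
\]
Its distance to a weak solution $U$ is measured by
\[
\Rel(t)=\int\Big(\frac a2|E-\bar E|^2+\frac\mu2|H-\bar H|^2+\frac14|\chi-\bar\chi|^2\Big)(t).
\]

\begin{theorem}\label{thm:relax}
Let $U$ be any global weak solution of \eqref{eq:KD} and let $\bar U$ be a regular field on $[0,T]$. There is a constant $C$, depending only on $T$, $c_0$, $\norm\kappa_\infty$ and the above norms of $\bar U$, such that the following hold on $[0,T]$.
\begin{enumerate}[label=(\alph*)]
\item If $\bar U$ satisfies \eqref{eq:debye}, then $\Rel(t)\le C\Rel(0)$. In particular, $U=\bar U$ if the data agree.
\item If $\bar\chi=\kappa|\bar E|^2$, so that $(\bar E,\bar H)$ solves \eqref{eq:Kerr}, then $\Rel(t)\le C(\Rel(0)+\tau)$.
\end{enumerate}
\end{theorem}

By (a), a weak solution on $\R^3$ with data \eqref{eq:smoothdata} agrees with the smooth solution up to $T^*$ and continues it for all later times.

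\subsection{Useful identities and preliminary results}

\subsubsection{The displacement}
For $p,q\in\R$ and $x,y\in\R^3$, expanding both sides shows that
\begin{equation}\label{eq:algebra}
2(px-qy)\cdot(x-y)=(p+q)|x-y|^2+(p-q)(|x|^2-|y|^2).
\end{equation}
We will use this with $p,q$ two permittivities, and also with $p=|x|^2$, $q=|y|^2$.

H\"older's inequality gives $\norm{\sqrt\kappa\chi E}_{4/3}\le\norm\chi^{1/2}\norm{\sqrt{\kappa\chi}E}$. Hence, if $\En(U)\le M$,
\begin{equation}\label{eq:Dbound}
\norm{\eps E}+\norm{\sqrt\kappa\chi E}_{4/3}\le C(M),\qquad\int|D||v|\le C(M)\norm v_\Y\quad\text{for }v\in\Y.
\end{equation}
It follows that $(D_n,v)\to(D,v)$ for all $v\in\Y$ whenever $\En(U_n)$ is bounded and $(E_n,\chi_n)\to(E,\chi)$ in $L^2_{\rm loc}(\Omega)$.

\subsubsection{Energy equality}
\begin{proposition}\label{prop:equality}
Every global weak solution satisfies \eqref{eq:balance} for almost every $t>0$.
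\end{proposition}

\begin{proof}
Let $f^\eta=\omega_\eta*f$ denote mollification in time, and work on a compact interval $I\subset(0,\infty)$. By \eqref{eq:weakF}, $E^\eta(t)\in\X$ and $\Curl E^\eta=-\mu\partial_tH^\eta$. So \eqref{eq:weakA} gives
\[
(\partial_tD^\eta,E^\eta)+(\mu\partial_tH^\eta,H^\eta)=0.
\]
With $f=\sqrt\kappa E$, we have $\partial_tD^\eta=\partial_t(aE^\eta)+\sqrt\kappa\,r_\eta$, where
\[
r_\eta(t)=\int_\R\big(-s\,\omega_\eta'(s)\big)\frac{\chi(t)-\chi(t-s)}{s}f(t-s)\,ds-\partial_t\chi(t)f^\eta(t).
\]
The kernel $-s\omega_\eta'(s)$ is bounded in $L^1$ and has integral one. As $s\to0$, the difference quotient tends to $\partial_t\chi$ in $L^2$, and $f(\cdot-s)\to f$ in $L^4$. Thus $r_\eta\to0$ in $L^{4/3}(I\times\Omega)$. In the limit we obtain, in $\mathcal D'(0,\infty)$,
\[
\frac12\frac d{dt}\int\big(a|E|^2+\mu|H|^2\big)=-\frac12\int\kappa|E|^2\partial_t\chi=-\frac\tau2\norm{\partial_t\chi}^2-\frac14\frac d{dt}\norm\chi^2 .
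\]
So the left side of \eqref{eq:balance} equals a constant almost everywhere. This constant is at most $\En(U_0)$ by \eqref{eq:enineq}, and at least $\En(U_0)$ by Fatou's lemma as $t\to0$.
\end{proof}

\section{Existence of weak solutions: Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

\subsection{Outline of the proof}
We discretize in time only. This keeps the divergence constraint exact and requires no regularization of the data or the domain.
\begin{itemize}
\item In Subsection~\ref{sec:scheme} we solve the implicit Euler scheme and prove its energy inequality.
\item In Subsection~\ref{sec:frozen} we prove a stability estimate and a regularity estimate for the scheme with frozen susceptibility.
\item In Subsection~\ref{sec:divcurl} we deduce equicontinuity in time and the div--curl identity.
\item In Subsection~\ref{sec:limit} we obtain strong convergence and pass to the limit.
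\end{itemize}

\subsection{Approximation scheme}\label{sec:scheme}
Let $0<h\le\tau/6$, $\sigma=\tau+h$ and $\partial_hf^k=(f^k-f^{k-1})/h$. Starting from $U^0=U_0$, we seek $U^k\in\X\times L^2\times L^2$, $k\ge1$, such that
\begin{equation}\label{eq:scheme}
(\partial_hD^k,v)=(H^k,\Curl v)\quad\forall v\in\X,\qquad\mu\partial_hH^k=-\Curl E^k,\qquad\tau\partial_h\chi^k=\kappa|E^k|^2-\chi^k .
\end{equation}
The last equation has the equivalent forms
\begin{equation}\label{eq:chik}
\sigma\,\partial_h\chi^k=\kappa|E^k|^2-\chi^{k-1},\qquad\sigma\chi^k=\tau\chi^{k-1}+h\kappa|E^k|^2 .
\end{equation}
Moreover, $\partial_hD^k=a^{k-1}\partial_hE^k+\kappa(\partial_h\chi^k)E^k$. Given \eqref{eq:chik}, the first two equations therefore say that $(F^k,G^k)=(E^k,H^k)$ solves
\begin{equation}\label{eq:frozen}
\begin{aligned}
(a^{k-1}\partial_hF^k,v)+\frac1\sigma\big((\kappa^2|F^k|^2-\kappa\chi^{k-1})F^k,v\big)&=(G^k,\Curl v)\qquad\forall v\in\X,\\
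\mu\,\partial_hG^k&=-\Curl F^k .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:step}
If $(F^{k-1},G^{k-1},\chi^{k-1})$ has finite energy, then \eqref{eq:frozen} has a unique solution $(F^k,G^k)\in\X\times L^2$. The scheme \eqref{eq:scheme} has a unique solution. It satisfies $\chi^k\ge0$ and
\begin{equation}\label{eq:discenergy}
\En(U^k)+\frac{\tau h}2\sum_{i=1}^k\norm{\partial_h\chi^i}^2\le\En(U_0).
\end{equation}
\end{lemma}

\begin{proof}
After $G^k$ is eliminated, \eqref{eq:frozen} is the Euler--Lagrange equation of
\[
v\mapsto\int\Big(\frac12\Big(\eps+\frac\tau\sigma\kappa\chi^{k-1}\Big)|v|^2+\frac{h\kappa^2}{4\sigma}|v|^4+\frac{h^2}{2\mu}|\Curl v|^2\Big)-(a^{k-1}F^{k-1},v)-h(G^{k-1},\Curl v).
\]
By \eqref{eq:Dbound} this functional is $C^1$, strictly convex and coercive on $\X$, so it has exactly one critical point. Defining $\chi^k\ge0$ by \eqref{eq:chik}, we solve \eqref{eq:scheme} by induction.

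For any sequence $w^k$, the inequality $\partial_hw^k\cdot w^k\ge\frac12\partial_h|w^k|^2$ gives
\begin{equation}\label{eq:chain}
a^{k-1}\partial_hw^k\cdot w^k\ge\frac12\partial_h(a^k|w^k|^2)-\frac\kappa2(\partial_h\chi^k)|w^k|^2 .
\end{equation}
Taking $v=E^k$ in \eqref{eq:scheme}, we therefore find
\[
\frac12\partial_h\int\big(a^k|E^k|^2+\mu|H^k|^2\big)+\frac12\int\kappa|E^k|^2\partial_h\chi^k\le0 .
\]
Since $\kappa|E^k|^2\partial_h\chi^k\ge\tau|\partial_h\chi^k|^2+\frac12\partial_h|\chi^k|^2$, summation yields \eqref{eq:discenergy}.
\end{proof}

\subsection{Estimates for frozen susceptibility}\label{sec:frozen}
From now on $\chi^k$ is the sequence produced by \eqref{eq:scheme}. We solve \eqref{eq:frozen} with this sequence and with other data $(F^0,G^0)$.

\begin{lemma}[Stability]\label{lem:stab}
Let $(F^0,G^0,\chi_0)$ have finite energy. Set $w^k=E^k-F^k$ and $\rho^k=\frac12\int(a^k|w^k|^2+\mu|H^k-G^k|^2)$. Then
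\[
\rho^k+\frac h{10\sigma}\sum_{i=1}^k\norm{\sqrt\kappa\,w^i}_4^4\le e^{2kh/\tau}\rho^0 .
\]
\end{lemma}

\begin{proof}
Subtract the two copies of \eqref{eq:frozen} and take $v=w^k$. We use \eqref{eq:chain} and \eqref{eq:chik} for the first term and \eqref{eq:algebra} for the cubic term. This gives
\begin{multline*}
\partial_h\rho^k-\frac1{2\sigma}\int(\kappa^2|E^k|^2-\kappa\chi^{k-1})|w^k|^2\\
+\frac1{2\sigma}\int\kappa^2\Big((|E^k|^2+|F^k|^2)|w^k|^2+(|E^k|^2-|F^k|^2)^2\Big)\le\frac1\sigma\int\kappa\chi^{k-1}|w^k|^2 .
\end{multline*}
The two terms containing $|E^k|^2|w^k|^2$ cancel. From $|w^k|^2=(|E^k|^2-|F^k|^2)-2F^k\cdot w^k$ we get
\[
|w^k|^4\le5\big((|E^k|^2-|F^k|^2)^2+|F^k|^2|w^k|^2\big).
\]
Finally, $\chi^{k-1}/\sigma\le\chi^k/\tau$ by \eqref{eq:chik}. Hence $\partial_h\rho^k+\frac1{10\sigma}\norm{\sqrt\kappa w^k}_4^4\le\rho^k/\tau$, and \eqref{eq:gronwall} concludes the proof.
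\end{proof}

\begin{lemma}[Regularity in time]\label{lem:reg}
Let $F^0\in H_0(\Curl)\cap L^6$ and $G^0,\Curl G^0\in L^2$. For every $T>0$ there is a constant $C$, independent of $h$, such that
\[
\norm{\partial_hF^k}+\norm{\partial_hG^k}+\norm{F^k}_\X\le C\qquad\text{for }h\le kh\le T.
\]
\end{lemma}

\begin{proof}
Put $V^k=\partial_hF^k$ and $W^k=\partial_hG^k$ for $k\ge1$. Set $\chi^{-1}=\chi^0$ and define $V^0,W^0$ by
\[
a^0V^0=\Curl G^0-\frac1\sigma(\kappa^2|F^0|^2-\kappa\chi^0)F^0,\qquad\mu W^0=-\Curl F^0 .
\]
Then \eqref{eq:frozen}, written in terms of $V^k$ and $W^k$, holds for $k=0$ as well. Let
\[
z^k=\frac12\int\big(a^{k-1}|V^k|^2+\mu|W^k|^2\big).
\]
We have $|F^0|^3\in L^2$, and $\kappa\chi^0|F^0|/\sqrt{a^0}\le\sqrt{\kappa\chi^0}|F^0|\in L^2$ because $F^0\in L^4$. So $z^0$ is bounded independently of $h$.

For $k\ge1$, apply $\partial_h$ to \eqref{eq:frozen} and take $v=V^k\in\X$. The right side becomes
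\[
(W^k,\Curl V^k)=-(\mu\partial_hW^k,W^k)\le-\frac12\partial_h\int\mu|W^k|^2.
\]
On the left we use the three pointwise bounds
\begin{align*}
\partial_h(a^{k-1}V^k)\cdot V^k&\ge\frac12\partial_h(a^{k-1}|V^k|^2)+\frac\kappa2(\partial_h\chi^{k-1})|V^k|^2,\\
\kappa^2\partial_h(|F^k|^2F^k)\cdot V^k&\ge\frac{\kappa^2}2|F^{k-1}|^2|V^k|^2+\frac12\big|\partial_h(\kappa|F^k|^2)\big|^2,\\
\kappa\,\partial_h(\chi^{k-1}F^k)\cdot V^k&\le\kappa\chi^{k-1}|V^k|^2+\frac{\kappa^2}2|F^{k-1}|^2|V^k|^2+\frac12|\partial_h\chi^{k-1}|^2 .
\end{align*}
The first is Young's inequality and the second follows from \eqref{eq:algebra}. The third follows from $\partial_h(\chi^{k-1}F^k)=\chi^{k-1}V^k+(\partial_h\chi^{k-1})F^{k-1}$. Since $\partial_h\chi^{k-1}\ge-\chi^{k-1}/\tau$, we arrive at
\[
\partial_hz^k+\frac1{2\sigma}\norm{\partial_h(\kappa|F^k|^2)}^2\le\frac3\tau z^k+\frac1{2\tau}\norm{\partial_h\chi^{k-1}}^2 .
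\]
By \eqref{eq:gronwall} and \eqref{eq:discenergy}, both $z^k$ and $h\sum_{i=1}^k\norm{\partial_h(\kappa|F^i|^2)}^2$ are bounded. The first bound controls $V^k$, $W^k$, $F^k$ and $\Curl F^k=-\mu W^k$ in $L^2$. The second controls $\kappa|F^k|^2$ in $L^2$.
\end{proof}

\subsection{Weak limits and the div--curl identity}\label{sec:divcurl}
For $t\ge0$, let $U_h(t)=U^k$ if $(k-1)h<t\le kh$. Let $\hat\chi_h$ be the piecewise affine interpolant of $\chi^k$. Then
\begin{equation}\label{eq:chih}
\tau\partial_t\hat\chi_h=\kappa|E_h|^2-\chi_h,\qquad|\chi_h-\hat\chi_h|\le h|\partial_t\hat\chi_h| .
\end{equation}
By \eqref{eq:discenergy}, $\En(U_h(t))\le\En(U_0)$ and $\partial_t\hat\chi_h$ is bounded in $L^2(Q_T)$. Consequently $E_h$ is bounded in $L^4(0,T;\Y)$, and $\sup_t\norm{\chi_h(t)-\hat\chi_h(t)}\le C\sqrt h$.

Since $a_0$ is locally integrable, we can choose $F_j^0,G_j^0\in C_c^\infty(\Omega)$ with
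\[
\int\big(a_0|E_0-F_j^0|^2+\mu|H_0-G_j^0|^2\big)\to0\qquad\text{as }j\to\infty.
\]
Let $(F_{j,h},G_{j,h})$ be the piecewise constant interpolants of the corresponding solutions of \eqref{eq:frozen}. For every $T$, Lemmas~\ref{lem:stab} and~\ref{lem:reg} provide numbers $\theta_j\to0$ and $C_j$, independent of $h$, such that for $s,t\in[0,T]$
\begin{gather}
\norm{(E_h,H_h)(t)-(F_{j,h},G_{j,h})(t)}+\norm{E_h-F_{j,h}}_{L^4(0,T;\Y)}\le\theta_j,\label{eq:close}\\
\norm{F_{j,h}(t)}_\X\le C_j,\qquad\norm{(F_{j,h},G_{j,h})(t)-(F_{j,h},G_{j,h})(s)}\le C_j(|t-s|+h).\label{eq:lip}
\end{gather}
In particular,
\begin{equation}\label{eq:equi}
\norm{(E_h,H_h)(t)-(E_h,H_h)(s)}\le2\theta_j+C_j(|t-s|+h)\qquad\text{for every }j.
\end{equation}

We extract a sequence $h\to0$ along which $E_h$, $H_h$ and all $F_{j,h}$ converge weakly in $L^2$ at rational times. By \eqref{eq:lip} and \eqref{eq:equi}, we then have for \emph{every} $t\ge0$
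\[
(E_h,H_h)(t)\weak(E,H)(t)\ \text{ in }L^2,\qquad F_{j,h}(t)\weak F_j(t)\ \text{ in }\X .
\]
Lower semicontinuity in \eqref{eq:equi} shows that $(E,H)\in C([0,\infty);L^2)$, and its initial value is $(E_0,H_0)$. Furthermore, $E_h\weak E$ in $L^2(Q_T)$, $\sqrt\kappa E_h\weak\sqrt\kappa E$ in $L^4(Q_T)$, and $\norm{E-F_j}_{L^4(0,T;\Y)}\le\theta_j$.

\begin{lemma}\label{lem:dc}
For all $T>0$ and $\phi\in C_c^\infty(\Omega)$,
\[
\lim_{h\to0}\int_0^T\!\!\int\phi\,D_h\cdot(E_h-E)\,dt=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scheme}, $(D_h(t)-D_0,v)=0$ for every curl-free $v\in\X$. Lemma~\ref{lem:divcurl} thus gives
\[
\int\phi\,D_h(t)\cdot(F_{j,h}(t)-F_j(t))\to0\qquad\text{for all $t$ and $j$}.
\]
These integrals are bounded uniformly in $t\le T$ and $h$, by \eqref{eq:Dbound} and \eqref{eq:lip}. So their time integrals tend to zero too. By \eqref{eq:Dbound} and \eqref{eq:close}, replacing $F_{j,h}-F_j$ by $E_h-E$ changes the time integral by at most $C\theta_j$. It remains to let $j\to\infty$.
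\end{proof}

\subsection{Passing $h\to0$}\label{sec:limit}
We now carry out the analogue of the argument of~\cite{LW,NTW}. Define $\chi$ by solving the relaxation equation with the weak limit $E$:
\[
\chi(t)=e^{-t/\tau}\chi_0+\frac1\tau\int_0^te^{-(t-s)/\tau}\kappa|E(s)|^2\,ds .
\]
Then $0\le\chi\in H^1(0,T;L^2)$ for all $T$, so $U=(E,H,\chi)$ satisfies (i) and (ii) of Definition~\ref{def:weak}. Let $D=aE$. Since $\eps E\in L^2(Q_T)$ and $\sqrt\kappa\chi E\in L^{4/3}(Q_T)$, the weak convergence of $E_h$ and Lemma~\ref{lem:dc} give
\begin{equation}\label{eq:zero}
\int_0^T\!\!\int\phi\,(D_h-D)\cdot(E_h-E)\,dt\to0 .
\end{equation}
On the other hand, \eqref{eq:algebra}, \eqref{eq:chih} and \eqref{eq:debye} imply
\begin{align*}
2(D_h-D)\cdot(E_h-E)&=(a_h+a)|E_h-E|^2+(\chi_h-\chi)\big(\kappa|E_h|^2-\kappa|E|^2\big)\\
&=(a_h+a)|E_h-E|^2+|\chi_h-\chi|^2+\frac\tau2\partial_t|\hat\chi_h-\chi|^2+\tau(\chi_h-\hat\chi_h)\,\partial_t(\hat\chi_h-\chi).
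\end{align*}
The last term is $O(h)$ in $L^1(Q_T)$, and $\hat\chi_h(0)=\chi(0)$. For $\phi\ge0$, \eqref{eq:zero} therefore becomes
\[
\frac\tau2\int\phi\,|\hat\chi_h(T)-\chi(T)|^2+\int_0^T\!\!\int\phi\Big((a_h+a)|E_h-E|^2+|\chi_h-\chi|^2\Big)dt\to0 .
\]
All terms are nonnegative, and $T$ is arbitrary. Thus $(E_h,\chi_h)\to(E,\chi)$ in $L^2_{\rm loc}([0,\infty)\times\Omega)$, and $\chi_h(t)\to\chi(t)$ in $L^2_{\rm loc}(\Omega)$ for every $t$. By \eqref{eq:equi}, also $E_h(t)\to E(t)$ in $L^2_{\rm loc}(\Omega)$ for every $t$.

Summing \eqref{eq:scheme} gives, with $t_h=h\lceil t/h\rceil$,
\[
(D_h(t)-D_0,v)=\int_0^{t_h}(H_h,\Curl v)\,ds,\qquad\mu(H_h(t)-H_0)=-\Curl\int_0^{t_h}E_h\,ds .
\]
The first identity converges to \eqref{eq:weakA}, by the observation after \eqref{eq:Dbound}. The second shows that $\int_0^{t_h}E_h\,ds$ is bounded in $H_0(\Curl)$. Its weak limit $\int_0^tE\,ds$ lies in this space and satisfies \eqref{eq:weakF}. Since $\partial_t\hat\chi_h\weak\partial_t\chi$ in $L^2(Q_T)$, inequality \eqref{eq:enineq} follows from \eqref{eq:discenergy} by Fatou's lemma and weak lower semicontinuity. Hence $U$ is a global weak solution.

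Under the additional assumptions of the theorem, Lemma~\ref{lem:reg} applies to $(F^k,G^k)=(E^k,H^k)$ itself. Then $(E,H)$ is Lipschitz from $[0,T]$ to $L^2$, and $E$ is bounded in $\X$ on $[0,T]$. Together with \eqref{eq:debye}, this gives \eqref{eq:noshock}. \qed

\section{Smooth solutions: Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

Rescaling $t$ and $x$ by $\tau$, we may take $\tau=1$. Thus $a=1+\chi\ge1$, $\chi_t=|E|^2-\chi$ and $\Div D=\Div H=0$. We assume throughout that $T^*<\infty$, and we let constants depend on $T^*$ and the data. We repeatedly use $\norm{\nabla v}^2=\norm{\Curl v}^2+\norm{\Div v}^2$.

By \eqref{eq:balance}, $U$ is bounded in $L^2$ and $\chi_t\in L^2(Q_{T^*})$. Set
\[
Z_j=\frac12\int\big(a|\partial_t^jE|^2+|\partial_t^jH|^2\big).
\]
Differentiating Maxwell's equations $j$ times in $t$ and testing with $\partial_t^j(E,H)$, we find
\begin{equation}\label{eq:Zj}
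Z_j'+\Big(j+\frac12\Big)\int\chi_t|\partial_t^jE|^2=-\sum_{l=1}^j\binom{j+1}{l+1}\int(\partial_t^l\chi_t)\,\partial_t^{j-l}E\cdot\partial_t^jE .
\end{equation}

\subsection{Continuation of bounded solutions}
Suppose that $E$ is bounded on $Q_{T^*}$. Then so are $\chi$ and $\chi_t$, and in this subsection constants may depend on these bounds. For $t\in[T^*/2,T^*)$ let
\[
N(t)=\norm{(E,H)}_{H^4(Q_t)}^2,\qquad K(t)=\norm\chi_{H^4(Q_t)}^2+\norm{\partial_t^4(E,H)}_{L^2(Q_t)}^2 .
\]
Here the Sobolev norms, and the multi-indices below, refer to space and time together. By \eqref{eq:moser} and \eqref{eq:interp},
\[
\norm{|E|^2}^2_{H^4(Q_t)}\le CN,\qquad\norm{\chi_t}^2_{H^4(Q_t)}\le C(N+K).
\]
Testing $\partial^\beta\chi_t+\partial^\beta\chi=\partial^\beta|E|^2$ with $\partial^\beta\chi$ gives $\norm{\partial^\beta\chi(t)}^2\le C(1+N(t))$ for $|\beta|\le4$. Integrating \eqref{eq:Zj} with $j=4$ and applying \eqref{eq:moser} to $\chi_t$ and $E$ gives $Z_4(t)\le C(1+N(t)+K(t))$. Hence
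\begin{equation}\label{eq:Kprime}
K'\le C(1+N+K).
\end{equation}

We claim that $N\le C(1+K)$. Let $|\beta|=4$. By Leibniz' rule, \eqref{eq:moser} and Young's inequality, for every $\delta>0$,
\[
\norm{\partial^\beta D-a\,\partial^\beta E}_{L^2(Q_t)}\le C\sum_{l=1}^4K^{l/8}N^{(4-l)/8}\le\delta\sqrt N+C_\delta\sqrt K=:R .
\]
Now let $|\gamma|=3$. With norms in $L^2(Q_t)$, the equations and the divergence constraints give
\begin{align*}
\Curl\partial^\gamma E&=-\partial_t\partial^\gamma H,&\norm{\Div\partial^\gamma E}&\le3R,\\
\norm{\Curl\partial^\gamma H}&\le C\norm{\partial_t\partial^\gamma E}+R,&\Div\partial^\gamma H&=0.
\end{align*}
So $\norm{\nabla\partial^\gamma(E,H)}\le C\norm{\partial_t\partial^\gamma(E,H)}+CR$, which trades a space derivative for a time derivative. After at most four such steps, every fourth-order derivative of $(E,H)$ is bounded by $C(\sqrt K+R)$. The claim follows from \eqref{eq:interp} if $\delta$ is small.

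By \eqref{eq:Kprime} and Gr\"onwall's inequality, $K$ and $N$ stay bounded up to $T^*$. Since $d+1\le4$, $H^4(Q_{T^*})$ embeds in $W^{1,\infty}(Q_{T^*})$. This contradicts the maximality of $T^*$ and proves (a).

\subsection{Global regularity in the plane}
Let $d=2$. By (a), it suffices to show that $E$ is bounded on $Q_{T^*}$. Fix $t_1<T^*$ and set
\[
A=\sup_{Q_{t_1}}a,\qquad\ell=\log a,\qquad b=1+\norm{\nabla E},\qquad J=\norm{\Delta\chi}^2,\qquad\Phi=1+J+AZ_2 .
\]
All estimates below hold on $[0,t_1]$, with constants independent of $t_1$. We write $f\lesssim g$ if $f\le CA^mg$ for some universal exponent $m$. We will show that $A$ is controlled by $\log\Phi$ and that $\log\Phi$ grows at a rate comparable to $A$.

The Gauss law reads
\begin{equation}\label{eq:gauss}
\Div E=-E\cdot\nabla\ell .
\end{equation}
We also record a standard inequality. Integration by parts gives
\[
\int a^{-2}|\nabla a|^4=\int a^{-1}\Div(|\nabla a|^2\nabla a)\le C\int a^{-1}|\nabla a|^2|\nabla^2a|,
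\]
so that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L4}
\norm{\nabla\ell}_4^4\le\int a^{-2}|\nabla a|^4\le CJ .
\end{equation}

\subsubsection{First derivatives}
Since $\chi_{tt}=2E\cdot E_t-\chi_t$, identity \eqref{eq:Zj} with $j=1$ gives
\[
Z_1'+\frac32\norm{|E||E_t|}^2\le3Z_1+\frac18\norm{\chi_t}^2.
\]
Therefore
\begin{equation}\label{eq:first}
\norm{E_t}^2+\norm{\Curl E}^2+\int_0^{t_1}\norm{|E||E_t|}^2dt\le C .
\end{equation}

Next let $I=\int a^{-1/2}|\nabla a|^2$, $w=\sqrt a$ and $f=\Curl E$. We differentiate $I$ using $a_t=|E|^2-\chi$. The term $-\chi$ contributes at most $\frac12I-2I\le0$, so
\[
I'+\frac12\int w|E|^2|\nabla\ell|^2\le4\int\nabla w\cdot\nabla|E|^2 .
\]
Write $\frac12\nabla|E|^2=\Gamma+E\Div E+E\times f$, where
\[
\Gamma=(E\cdot\nabla)E-E\Div E,\qquad\Div\Gamma=|\nabla E|^2-|f|^2-(\Div E)^2 .
\]
We integrate the term with $\Gamma$ by parts. In the other two we use $\nabla w=\frac12w\nabla\ell$ and \eqref{eq:gauss}. This yields
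\[
4\int\nabla w\cdot\nabla|E|^2=\int w\Big(-8|\nabla E|^2+4(\Div E)^2+8|f|^2+4\nabla\ell\cdot(E\times f)\Big).
\]
In the plane, $(\Div E)^2\le2|\nabla E|^2$. By Young's inequality and \eqref{eq:first},
\[
I'+\frac14\int w|E|^2|\nabla\ell|^2\le24\int w|f|^2\le CA^{1/2}.
\]
Together with \eqref{eq:gauss} and \eqref{eq:first}, this proves
\begin{equation}\label{eq:I}
\norm{\nabla\ell}^2\le I\le CA^{1/2},\qquad\int_0^{t_1}b^2\,dt\le CA^{1/2}.
\end{equation}

The function $g=a^{3/4}-1$ satisfies $\norm g^2_{H^1}\le C(1+I)$ and $\norm g_{W^{1,4}}\le C\norm\chi_{H^2}$. So \eqref{eq:BW} gives $A^{3/2}\le CA^{1/2}\log(e+\sup J)$, that is,
\begin{equation}\label{eq:Alog}
A\le C\log\Big(e+\sup_{[0,t_1]}J\Big).
\end{equation}

\subsubsection{Lower order terms}
By \eqref{eq:GN},
\[
\frac d{dt}\norm E_6^6\le6\norm E_8^4\norm{|E||E_t|}\le C\norm E_6^3\,b\norm{|E||E_t|}.
\]
Hence $\norm E_6\lesssim1$, by \eqref{eq:first} and \eqref{eq:I}. Also, \eqref{eq:gauss} gives $\norm{\Div E}\le\norm E_6\norm{\nabla\ell}^{1/3}\norm{\nabla\ell}_4^{2/3}$. With \eqref{eq:GN}, \eqref{eq:L4} and \eqref{eq:I}, we conclude that
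\begin{equation}\label{eq:low}
\norm E_8\lesssim b^{1/4},\qquad\norm E_{12}\lesssim b^{1/2},\qquad b\lesssim\Phi^{1/6}.
\end{equation}

To estimate $E_t$ in $L^4$, let $\mathbb P$ and $\mathbb Q$ be the Helmholtz projections onto solenoidal fields and gradients. Ladyzhenskaya's inequality and \eqref{eq:first} give
\[
\norm{\mathbb PE_t}_4^4\le C\norm{E_t}^2\norm{\Curl E_t}^2\le CZ_2.
\]
The field $F=D_t/a=E_t+\ell_tE$ satisfies $\Div F=-F\cdot\nabla\ell$, and $\norm{\mathbb QF}_4\le C\norm{\Div F}_{4/3}$. Thus
\[
\norm{\mathbb QE_t}_4\le C\norm{E_t}\norm{\nabla\ell}_4+C(1+\norm{\nabla\ell})\norm{\ell_tE}_4 .
\]
Since $|\ell_t|\le1+|E|^2$, we have $\norm{\ell_tE}_4\lesssim b^{3/2}$. Therefore
\begin{equation}\label{eq:Et4}
\norm{E_t}_4^4\le C(Z_2+J)+CA^mb^6\lesssim\Phi .
\end{equation}

Finally, let $S=(|E|^2+\chi)(|E_t|+|E|)$. Then
\[
\norm{(1+|E|)S}^2\lesssim1+\norm E_{12}^6\norm{E_t}_4^2+\norm E_8^8\lesssim b^3\Phi^{1/2}.
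\]
By \eqref{eq:low}, it follows that
\begin{equation}\label{eq:lot}
b^6+\norm{(1+|E|)S}^2\lesssim b^2\Phi^{2/3}.
\end{equation}

\subsubsection{Second derivatives}
We have $\chi_{ttt}=2E\cdot E_{tt}+2|E_t|^2-\chi_{tt}$. Dropping $-2\int(E\cdot E_{tt})^2$, we bound the right side of \eqref{eq:Zj} for $j=2$ by
\[
\int\big(8|E||E_t|^2+5S\big)|E_{tt}|.
\]
Young's inequality, \eqref{eq:Et4} and \eqref{eq:lot} now give
\begin{equation}\label{eq:Z2}
Z_2'+\norm{|E||E_{tt}|}^2\le C(Z_2+J)+CA^mb^2\Phi^{2/3}.
\end{equation}

The estimate for $J$ is a differentiated form of the argument in Subsection~\ref{sec:limit}. The relaxation equation gives
\[
\frac14J'\le\int\Delta\chi\,\big(E\cdot\Delta E+|\nabla E|^2\big).
\]
The gradient $\Delta E-D_{tt}=\nabla\Div E$ is orthogonal to the solenoidal field
\[
\Delta D=a\Delta E+2(\nabla a\cdot\nabla)E+E\Delta\chi .
\]
Consequently,
\begin{align*}
\int\Delta\chi\,E\cdot\Delta E&=\int\Delta\chi\,E\cdot D_{tt}-\int\big(a\Delta E+2(\nabla a\cdot\nabla)E\big)\cdot(\Delta E-D_{tt})\\
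&\le-\frac12\norm{\Delta E}^2+\int|\Delta\chi||E||D_{tt}|+C\int\Big(a|D_{tt}|^2+\frac{|\nabla a|^2}a|\nabla E|^2\Big).
\end{align*}
By \eqref{eq:L4} and Ladyzhenskaya's inequality, the two terms containing $|\nabla E|^2$ are together at most
\[
C\sqrt J\norm{\nabla E}_4^2\le C\sqrt J\,b\norm{\Delta E}\le\frac12\norm{\Delta E}^2+Cb^2J .
\]
Moreover, $|D_{tt}|\le a|E_{tt}|+4S$. Using \eqref{eq:lot}, we obtain
\begin{equation}\label{eq:J}
J'\le Cb^2J+CA^2Z_2+CA\sqrt J\norm{|E||E_{tt}|}+CA^mb^2\Phi^{2/3}.
\end{equation}

\subsubsection{Conclusion}
Add $A$ times \eqref{eq:Z2} to \eqref{eq:J}. The third term on the right of \eqref{eq:J} is at most $A\norm{|E||E_{tt}|}^2+CAJ$. Hence
\[
\Phi'\le C(A+b^2)\Phi+CA^mb^2\Phi^{2/3}\le C(A+b^2)(\Phi+A^{3m}).
\]
Let $0<t_0<t_1$. On $[0,t_0]$ we have $\Phi\le C(t_0)A$. Gr\"onwall's inequality on $[t_0,t_1]$, \eqref{eq:I} and $\log A\le2A^{1/2}$ then give
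\begin{equation}\label{eq:Phi}
\log\Big(e+\sup_{[0,t_1]}\Phi\Big)\le C(t_0)+C(T^*-t_0)A+CA^{1/2},
\end{equation}
where $C$ does not depend on $t_0$. Insert this into \eqref{eq:Alog} and fix $t_0$ so close to $T^*$ that the term linear in $A$ can be absorbed. Then $A$ is bounded independently of $t_1$, and by \eqref{eq:Phi} so is $\Phi$.

By \eqref{eq:low} and \eqref{eq:lot}, $b$, $\norm E_{12}$ and $\norm{D_{tt}}$ are now bounded on $[0,T^*)$. Since $\Curl\Curl E=-D_{tt}$, the field $\Curl E$ is bounded in $H^1$, and hence in $L^3$. Also $\norm{\Div E}_3\le\norm E_{12}\norm{\nabla\ell}_4\le C$. So $E$ is bounded in $W^{1,3}(\R^2)\subset L^\infty(\R^2)$. This contradicts (a) and proves (b). \qed

\section{Vanishing relaxation time $\tau\to0$: Proof of Theorem~\ref{thm:relax}}\label{sec:relax}

We prove both parts at once. Set
\[
e=E-\bar E,\qquad c=\chi-\bar\chi,\qquad r=\tau\partial_t\bar\chi+\bar\chi-\kappa|\bar E|^2 .
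\]
In case (a) we have $r=0$, and in case (b) we have $r=\tau\partial_t\bar\chi$. Expanding the squares gives $\Rel=\En(U)+L$, where
\[
L=-(D,\bar E)-(\mu H,\bar H)+\int\Big(\frac a2|\bar E|^2+\frac\mu2|\bar H|^2+\frac14\bar\chi^2-\frac12\chi\bar\chi\Big).
\]

By Maxwell's equations, $\Curl\bar E$ and $\Curl\bar H$ are bounded in $L^2$. Moreover, $\bar E$ is Lipschitz in time with values in $\Y$. From \eqref{eq:weakA},
\[
(D,\bar E)(t+s)-(D,\bar E)(t)=\big(D(t+s),\bar E(t+s)-\bar E(t)\big)+\int_t^{t+s}\big(H(t'),\Curl\bar E(t)\big)\,dt' .
\]
By \eqref{eq:Dbound} and the observation following it, $(D,\bar E)$ is thus Lipschitz, with derivative $(D,\partial_t\bar E)+(H,\Curl\bar E)$ almost everywhere. In the same way, \eqref{eq:weakF} shows that $(\mu H,\bar H)$ is Lipschitz, with derivative $(\mu H,\partial_t\bar H)-(E,\Curl\bar H)$. Hence
\[
\frac d{dt}\big((D,\bar E)+(\mu H,\bar H)\big)=(D,\partial_t\bar E)-(E,\partial_t\bar D),\qquad\frac12\frac d{dt}(\mu\bar H,\bar H)=-(\bar E,\partial_t\bar D).
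\]
So $L$ is absolutely continuous. Inserting $\partial_t\bar D=\bar a\,\partial_t\bar E+\kappa(\partial_t\bar\chi)\bar E$, we find
\[
L'=\int\Big(-\kappa c\,e\cdot\partial_t\bar E+\kappa(\partial_t\bar\chi)\bar E\cdot e+\frac12(\kappa|\bar E|^2-\bar\chi)\partial_t\chi-\frac12c\,\partial_t\bar\chi\Big).
\]
By \eqref{eq:debye} and the definition of $r$,
\[
2\kappa\bar E\cdot e=\tau\partial_tc+c+r-\kappa|e|^2,\qquad\kappa|\bar E|^2-\bar\chi=\tau\partial_t\bar\chi-r .
\]
Substituting these two relations, we get
\[
L'-\frac\tau2\norm{\partial_t\chi}^2=-\int\Big(\kappa c\,e\cdot\partial_t\bar E+\frac\kappa2(\partial_t\bar\chi)|e|^2+\frac\tau2|\partial_tc|^2+\frac12r\,\partial_tc\Big)\le C\Rel+\frac1{8\tau}\norm r^2,
\]
with $C$ independent of $\tau$. Adding the energy inequality \eqref{eq:enineq} yields
\[
\Rel(t)\le\Rel(0)+C\int_0^t\Rel\,ds+\frac1{8\tau}\int_0^t\norm r^2ds .
\]
The last term vanishes in case (a) and is at most $C\tau$ in case (b). Gr\"onwall's inequality finishes the proof. \qed

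\appendix

\section{Results from real analysis}

The following variant of the div--curl lemma~\cite{Murat,Tartar} allows $\kappa$ to vanish on part of $\Omega$.

\begin{lemma}\label{lem:divcurl}
Let $U_n$, $n\ge0$, be triples of uniformly bounded energy such that $(D_n-D_0,v)=0$ for all curl-free $v\in\X$. If $w_n\weak0$ in $\X$ and $\phi\in C_c^\infty(\Omega)$, then $(D_n,\phi w_n)\to0$.
\end{lemma}

\begin{proof}
Extend $\phi w_n$ by zero and take its Helmholtz decomposition $\phi w_n=W_n+\nabla\psi_n$ in $L^2(\R^3)$, with $\psi_n\in L^6(\R^3)$. Both $\phi w_n$ and its curl tend to zero weakly in $L^2$. So $W_n$ and $\psi_n$ tend to zero weakly in $H^1_{\rm loc}$, and hence strongly in $L^4_{\rm loc}$.

Choose $\zeta\in C_c^\infty(\Omega)$ equal to one on the support of $\phi$. Then
\[
\phi w_n=g_n+R_n,\qquad g_n=\nabla(\zeta\psi_n),\qquad R_n=\zeta W_n-\psi_n\nabla\zeta,
\]
and $R_n\to0$ in $\Y$. Thus $g_n\in\Y$ and $g_n\weak0$ in $\Y$. As the gradient of a function in $H^1_0(\Omega)$, $g_n$ belongs to $H_0(\Curl)$ and is curl-free. By \eqref{eq:Dbound},
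\[
(D_n,\phi w_n)=(D_0,g_n)+(D_n,R_n)\to0 .\qedhere
\]
\end{proof}

The remaining facts are standard.

\smallskip
\noindent\emph{Discrete Gr\"onwall inequality.} If $y^k,p^k,q^k\ge0$, $0\le\lambda h\le1/2$ and $\partial_hy^k+p^k\le\lambda y^k+q^k$, then
\begin{equation}\label{eq:gronwall}
y^k+h\sum_{i=1}^kp^i\le e^{2\lambda kh}\Big(y^0+h\sum_{i=1}^kq^i\Big).
\end{equation}
This follows by induction from $(1-\lambda h)^{-1}\le e^{2\lambda h}$.

\smallskip
\noindent\emph{Inequalities on a slab.} Let $Q_t=(0,t)\times\R^d$ and $|\beta|+|\gamma|=4$. The Gagliardo--Nirenberg inequalities~\cite{Nirenberg}, H\"older's inequality and extension by reflection give, with all norms on $Q_t$,
\begin{gather}
\norm{\partial^\beta f\,\partial^\gamma g}_{L^2}\le C\big(\norm f_{H^4}\norm g_{L^\infty}\big)^{|\beta|/4}\big(\norm f_{L^\infty}\norm g_{H^4}\big)^{|\gamma|/4},\label{eq:moser}\\
\norm f_{H^4}\le C\Big(\norm f_{L^2}+\sum_{|\alpha|=4}\norm{\partial^\alpha f}_{L^2}\Big).\label{eq:interp}
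\end{gather}
The constants are uniform for $t$ in compact subsets of $(0,\infty)$.

\smallskip
\noindent\emph{Inequalities in the plane.} On $\R^2$ we use Ladyzhenskaya's inequality $\norm g_4^2\le C\norm g\norm{\nabla g}$, the Calder\'on--Zygmund bound $\norm{\nabla v}_p\le C_p(\norm{\Curl v}_p+\norm{\Div v}_p)$ for $1<p<\infty$, and
\begin{gather}
\norm g_p\le C_p\norm g_6^{6/p}\norm{\nabla g}^{1-6/p}\qquad(6\le p<\infty),\label{eq:GN}\\
\norm g_\infty^2\le C\big(1+\norm g_{H^1}^2\big)\log\big(e+\norm g_{W^{1,4}}\big).\label{eq:BW}
\end{gather}
The first of these is a Gagliardo--Nirenberg inequality. The second is due to Brezis and Wainger~\cite{BW}.

\end{document}
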